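\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\allowdisplaybreaks
\title{Finite Type Classification for Nonlinear Graph LP Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph LP algebra assigns a linear exchange polynomial to each vertex of a graph. We allow generic polynomials of arbitrary degree, with supports closed under division, and classify the resulting LP algebras of finite type on all connected graphs with at least five vertices. They are the linear ones and three nonlinear families, which live on paths and cycles. We also prove that finite type passes to specializations of coefficients for arbitrary LP seeds over a field.
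\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by variables that are produced from an initial cluster by exchange relations
\[x_ix_i'=F_i(x_1,\dots,x_n),\]
with each $F_i$ a binomial. Three theorems shape the subject:
\begin{enumerate}[(1)]
\item (\emph{Laurent phenomenon}) Cluster variables are Laurent polynomials in every cluster.
\item (\emph{Positivity}) Their coefficients are nonnegative.
\item (\emph{Classification}) The algebras with finitely many seeds correspond to Dynkin diagrams \cite{FZ2}.
\end{enumerate}

Lam and Pylyavskyy \cite{LP1} showed that (1) survives when the $F_i$ are arbitrary irreducible polynomials. The resulting objects are the Laurent phenomenon (LP) algebras. The main testing ground for (2) and (3) has been the class of graph LP algebras \cite{LP2}, where $F_i$ is a constant plus the sum of the variables adjacent to $i$. For trees, Banaian, Chepuri, Kelley and Zhang proved cases of positivity using hyper $T$-paths \cite{rooted} and snake graphs \cite{snake}. Positivity for all graph LP algebras is now a theorem of Glew \cite{Glew}; see also Glew and Pylyavskyy \cite{GP}.

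Much less is known about (3). In rank two, finite type is equivalent to $bc\le3$, where $b$ and $c$ are the degrees of the two exchange polynomials \cite[Theorem 6.4]{LP1}. The exchange polytopes of rank three were recently enumerated in \cite{rank3}. In arbitrary rank, graph LP algebras have finite type \cite{LP2}, and Daisey \cite{Daisey} extended this to all linear seeds. Nonlinear examples were found by Daisey and Ducat \cite{DD}. These results leave open how far one can move away from linear polynomials without losing finite type. We answer this question for generic polynomials on a graph.

\medskip
\textbf{Main Result:} Let $\Gamma$ be a connected graph with at least five vertices. For each vertex $i$, let $F_i$ be a generic polynomial in the variables adjacent to $i$, involving all of them, whose set of monomials is closed under division. The LP algebra of this seed has finite type if and only if all $F_i$ are linear, or the seed contains exactly one nonlinear monomial and one of the following holds:
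\begin{itemize}
\item $\Gamma$ is a path or a cycle, and the monomial is the product of the two neighbors of a vertex;
\item $\Gamma$ is a path, and the monomial is a square lying on one of its two end edges.
\end{itemize}
In these cases every seed with the same or smaller supports has finite type, whatever its coefficients.
\medskip

The precise statement is Theorem \ref{thm:main}. It is not a classification of all LP algebras of finite type. We do not treat directed graphs or generic seeds whose supports are not closed under division. For graphs with at most four vertices we prove only that the listed seeds have finite type.

Both directions of the proof use a criterion valid for any LP seed (Theorem \ref{thm:criterion}): finite type fails exactly when some nonzero weighting of the variables gives every regular function a nonnegative degree. Our proof of its sufficiency half adapts Daisey's idea of finding one regular function that is divisible by all cluster variables \cite{Daisey}. The criterion shows that finite type is preserved by specialization (Corollary \ref{cor:special}). This is not clear from the mutation rule, since specialization creates new cancellations, as is pointed out in \cite[\S1]{Daisey}.

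Section \ref{sec:background} collects the facts about LP algebras that we use. Section \ref{sec:barriers} develops the criterion, and Section \ref{sec:main} states the classification. We prove that the listed families have finite type in Section \ref{sec:finite}, and that there are no others in Section \ref{sec:infinite}.

\section{Background}\label{sec:background}

\subsection{LP Algebras}

We work over a field $K$. A \emph{seed} consists of a \emph{cluster} of algebraically independent variables $x_1,\dots,x_n$ and irreducible \emph{exchange polynomials} $F_1,\dots,F_n\in K[x_1,\dots,x_n]$. We require that $F_i$ does not involve $x_i$ and is not divisible by any variable. A seed over a unique factorization domain whose exchange polynomials are nonconstant may be viewed as a seed over the fraction field.

We recall mutation from \cite[\S2]{LP1}. Put $\hat F_k=F_k/\prod_{l\ne k}x_l^{e_l}$, where $F_l^{e_l}$ is the largest power of $F_l$ dividing $F_k|_{x_l\leftarrow F_l/x_l}$. Thus $\hat F_k=F_k$ unless some $F_l$ with $l\neq k$ divides $F_k|_{x_l=0}$, and such an $F_l$ cannot involve $x_k$. The \emph{mutation} $\mu_k$ replaces $x_k$ by $x_k'=\hat F_k/x_k$. Each $F_j$ that involves $x_k$ is changed as follows:
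\begin{enumerate}[(1)]
\item substitute $x_k\leftarrow Z/x_k'$, where $Z=\hat F_k|_{x_j=0}$;
\item remove all factors shared with $Z$;
\item multiply by a Laurent monomial to obtain a polynomial not divisible by any variable.
\end{enumerate}
The other exchange polynomials are unchanged. The \emph{LP algebra} of a seed is generated by the \emph{cluster variables} of all seeds reached by mutation. It has \emph{finite type} if it has finitely many seeds up to scalars.

\subsection{Regular Functions}

The next definition makes sense for more general polynomials than those of a seed.

\begin{defn}
A \emph{system} is a tuple $F=(F_1,\dots,F_n)$ of nonzero polynomials such that $F_i$ does not involve $x_i$. A Laurent polynomial $f\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$ is \emph{regular} if, for all $i$ and all $p>0$, the coefficient of $x_i^{-p}$ in $f$ is divisible by $F_i^p$ in the Laurent ring. The regular functions form a ring $\cU(F)$.
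\end{defn}

For a seed, $\cU(F)$ is the ring of functions that are Laurent in the given cluster and in its $n$ neighbors. We use the following known facts.

\begin{thm}\label{thm:known}
Let $F$ be a seed.
\begin{enumerate}[(a)]
\item The ring $\cU=\cU(F)$ is unchanged by mutation and contains all cluster variables \cite[Theorem 5.1]{LP1}, \cite[Theorem 1.3]{Fei1}; see also \cite[\S3]{Daisey}.
\item The ring $\cU$ is factorial, its units are the nonzero scalars, and cluster variables are prime in $\cU$ \cite[\S1]{Fei2}, \cite[\S3]{Daisey}.
\item If there are finitely many cluster variables up to scalars, then the LP algebra has finite type \cite[Theorem 3.1]{DL}, \cite[\S5]{Daisey}.
\end{enumerate}
\end{thm}

The functions $z_i:=F_i/x_i$ are regular. This gives a division rule that we will use often:
\begin{equation}\label{eq:division}
\text{if } N\in F_i\,\cU+x_i\,\cU, \text{ then } N/x_i\in\cU .
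\end{equation}

\section{Barriers}\label{sec:barriers}

\subsection{A Criterion for Finite Type}

A \emph{weight} is a vector $w\in\RR^n$. For a Laurent polynomial $f$, let $\deg_w f$ be the largest weight of a monomial of $f$, with $\deg_w0=-\infty$. Degrees add under multiplication, so $\deg_w$ extends to rational functions.

Weights can be carried along mutations. The terms of $\sum_p c_p(x_k')^p=\sum_pc_p\hat F_k^{\,p}x_k^{-p}$ have distinct powers of $x_k$. Hence $\deg_w$ is also the degree attached to a weight on the mutated cluster, namely the one with $w_k'=\deg_w\hat F_k-w_k$ and $w'_j=w_j$ for $j\neq k$. This is a bijection on weights, and it fixes $0$.

\begin{defn}
A \emph{barrier} for a system $F$ is a nonzero weight $w$ such that $\deg_wf\ge0$ for all nonzero $f\in\cU(F)$.
\end{defn}

By Theorem \ref{thm:known}(a), mutation of a seed carries barriers to barriers.

\begin{thm}\label{thm:criterion}
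An LP algebra has finite type if and only if its initial seed has no barrier.
\end{thm}

\begin{proof}
Suppose there is no barrier. For nonzero $f\in\cU$, the set of $w$ with $\deg_wf<0$ is open. By compactness of the unit sphere, there are nonzero $f_1,\dots,f_N\in\cU$ such that every nonzero weight gives negative degree to some $f_j$.

Let $z$ be a cluster variable. Choose a cluster containing $z$, and give $z$ weight $-1$ and the other variables of that cluster weight $0$. Some $f_j$ has negative degree, so in this cluster every monomial of $f_j$ contains a positive power of $z$. Then $f_j/z$ is regular, and $z$ is a prime factor of $f_1\cdots f_N$. By Theorem \ref{thm:known}(b) and (c), the algebra has finite type.

Conversely, assume finite type. For a seed $t$ and a nonempty $I\subseteq[n]$, let $\Sigma_I(t)$ be the set of variables that occupy a position in $I$ after mutations in directions from $I$. It is finite up to scalars. We show by induction on $|I|$ that every nonzero weight on $t$ supported on $I$ gives negative degree to an element of $\Sigma_I(t)$. The case $I=[n]$ excludes barriers.

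If $I=\{i\}$, then $\deg_wx_i+\deg_wx_i'=0$ and the claim is clear. Let $|I|\geq2$, and let $C$ be the set of $w$ in the unit sphere of $\RR^I$ such that $\deg_wz\ge0$ for all $z\in\Sigma_I(t)$. The set $C$ is closed. Suppose that $w\in C$ and $\deg_wz=0$ for some $z\in\Sigma_I(t)$. Mutate within $I$ to a seed $t'$ that has $z$ in position $i$. There $w$ becomes a nonzero weight supported on $I\setminus\{i\}$. By induction it gives negative degree to an element of $\Sigma_{I\setminus\{i\}}(t')\subseteq\Sigma_I(t)$, a contradiction.

So $C$ is cut out by finitely many strict inequalities and is also open. It contains no weight with a negative coordinate. Since the sphere is connected, $C$ is empty.
\end{proof}

\subsection{Freezing and Specialization}

To \emph{freeze} the variables $x_j$, $j\in J$, is to discard their polynomials and regard the remaining $F_i$ as a system over the field $K(x_j:j\in J)$.

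\begin{lemma}\label{lem:freeze}
A weight that vanishes on $J$ is a barrier for $F$ if and only if it restricts to a barrier for the frozen system.
\end{lemma}

\begin{proof}
A regular function for $F$ is regular for the frozen system. Conversely, let $f$ be regular for the frozen system. Multiply $f$ by a nonzero polynomial in the $x_j$, $j\in J$, that clears the denominators in these variables from $f$ and from the finitely many quotients witnessing its regularity. The product lies in $\cU(F)$ and has the same degree as $f$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $F$ be a system with coefficients in a subring $R\subseteq K$. Let $\varphi:R\to K'$ be a homomorphism to a field such that $\varphi(F_i)\neq0$ for all $i$. Then every barrier for $\varphi(F)$ is a barrier for $F$.
\end{lemma}

\begin{proof}
First note that being a barrier is unaffected by field extensions. Indeed, expanding a regular function in a basis of the larger field over the smaller one gives regular components with no new monomials.

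Choose a valuation ring $V$ of $K$ dominating the localization of $R$ at $\ker\varphi$. Suppose that $0\neq f\in\cU(F)$ has negative degree. Scale $f$ so that its coefficients lie in $V$ and one of them is a unit. Each $F_i$ also has a unit coefficient. By Gauss's lemma, the quotients by powers of $F_i$ that witness the regularity of $f$ have coefficients in $V$. So the reduction of $f$ is a nonzero regular function for $\varphi(F)$ over the residue field of $V$, and it has negative degree.
\end{proof}

Together with Theorem \ref{thm:criterion}, this gives the following.

\begin{cor}\label{cor:special}
If a seed has finite type, then so does every seed obtained from it by specializing coefficients.
\end{cor}

\begin{lemma}\label{lem:rank2}
Let $F_1\in K[x_2]$ and $F_2\in K[x_1]$ have nonzero constant terms and degrees $b$ and $c$. If $bc\geq4$, then $(F_1,F_2)$ has a barrier.
\end{lemma}

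\begin{proof}
Take $w=(\sqrt b,\sqrt c)$, so that $bw_2\ge2w_1$ and $cw_1\geq2w_2$. Let $f\ne0$ be regular, and let $-p$ and $-r$ be its least exponents of $x_1$ and $x_2$. If $p,r\le0$, then $\deg_wf\geq0$. If $p>0$, the coefficient of $x_1^{-p}$ is a multiple of $F_1^p$, so it contains a power of $x_2$ with exponent at least $bp-r$. Hence $\deg_wf\ge pw_1-rw_2$. In the same way, $r>0$ gives $\deg_wf\geq rw_2-pw_1$. In every case one of the available bounds is nonnegative.
\end{proof}

\section{Statement of the Main Theorem}\label{sec:main}

\begin{defn}
Let $\Gamma$ be a connected simple graph on $[n]$, with $n\geq2$. A \emph{support on $\Gamma$} is a tuple $\cS=(S_1,\dots,S_n)$ of finite sets of monomials such that
\begin{enumerate}[(1)]
\item every divisor of an element of $S_i$ lies in $S_i$, and
\item $x_j\in S_i$ if and only if $j$ is adjacent to $i$.
\end{enumerate}
The \emph{generic seed} of $\cS$ has $F_i=\sum_{u\in S_i}c_{i,u}\,u$, where the $c_{i,u}$ are algebraically independent over $\QQ$ and generate $K$. Its LP algebra is denoted $\cA_{\cS}$.
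\end{defn}

Condition (1) says that the family of polynomials with support in $S_i$ is stable under translations of the variables. The smallest support on $\Gamma$ gives the graph LP algebra of $\Gamma$ with generic edge weights. Taking $S_i$ to be all monomials of degree at most $\delta_i$ in the neighbors of $i$ gives its analogue in arbitrary degrees.

\begin{defn}
We name four kinds of support. Paths and cycles are numbered consecutively.
\begin{itemize}
\item \emph{Type L}: the graph is arbitrary and every monomial has degree at most one.
\item \emph{Type M}: the graph is a path or a cycle, and the only nonlinear monomial is $x_{i-1}x_{i+1}\in S_i$, for one vertex $i$ of degree two.
\item \emph{Type B}: the graph is a path, and the only nonlinear monomial is $x_1^2\in S_2$.
\item \emph{Type C}: the graph is a path, and the only nonlinear monomial is $x_2^2\in S_1$.
\end{itemize}
\end{defn}

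\begin{thm}\label{thm:main}
Let $\cS$ be a support on a connected graph with $n\geq5$ vertices. The following are equivalent.
\begin{enumerate}[(a)]
\item The LP algebra $\cA_\cS$ has finite type.
\item Every seed, over any field, in which the monomials of $F_i$ lie in $S_i$ for all $i$ has finite type.
\item The support $\cS$ has type L, M, B or C.
\end{enumerate}
The implication from (c) to (a) and (b) holds for all $n\geq 2$.
\end{thm}

Statements (a) and (b) are equivalent by Corollary \ref{cor:special}. We prove that (c) implies (a) in Section \ref{sec:finite}, and the converse in Section \ref{sec:infinite}.

\begin{ex}
On a cycle of any length, take $F_i=A_i+s_ix_{i-1}+t_ix_{i+1}$ with generic coefficients. Adding a generic multiple of $x_{i-1}x_{i+1}$ to one $F_i$ preserves finite type. If the cycle has at least five vertices, doing so at two vertices destroys it.
\end{ex}

\begin{remark}
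In particular, if $n\geq5$ and $\Gamma$ has a vertex of degree at least three, then only the linear support has finite type. The binomial seeds $F_i=A_i+\prod_{j\sim i}x_j$ on Dynkin diagrams of types $D$ and $E$ do not contradict this, because their supports are not closed under division. In rank at least five, filling in the missing monomials generically makes them infinite.
\end{remark}

\section{Proof of Finite Type}\label{sec:finite}

Throughout this section we suppose that $w$ is a barrier for a generic seed of one of the four types, and we derive a contradiction. It is enough to construct a nonzero regular function of negative degree. We write $\deg=\deg_w$ and $d_i=\deg x_i$, so that $d_i\geq0$ and $\deg z_i\ge0$. The notation $f\sim g$ means that $\deg(f-g)<\deg f$.

\subsection{Type L}

This case is contained in \cite{Daisey}, and the argument is a version of the maximum-degree argument given there. Let $D=\max_i d_i>0$ and $I=\{i:d_i=D\}$. For $i\in I$ we have $\deg z_i\le0$. The equations $z_ix_i=F_i$, $i\in I$, form a linear system $N(x_i)_{i\in I}=(r_i)_{i\in I}$ with $\deg r_i<D$, where $N$ has diagonal entries $z_i$ and scalar entries elsewhere. Cramer's rule gives $\deg\det N<0$. The function $\det N$ is regular, and it is nonzero because the constant terms of the $F_i$ are generic.

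\subsection{Tails}

By Corollary \ref{cor:special}, the paths of type M are covered by the cycles. We relabel the three remaining families and rescale their variables and polynomials by scalars. Each family then has a \emph{tail} of vertices $1,\dots,m$ with
\[F_j=A_j+x_{j-1}+x_{j+1}\qquad(1\le j\le m),\]
and one further vertex:
\begin{itemize}
\item In type C it is $0$, with $F_0=q_0+q_1x_1+q_2x_1^2$. Here $x_{m+1}:=0$.
\item In type B it is $*$, with $F_*=A+x_1$. Here $x_0:=a_1x_*+a_2x_*^2$ and $x_{m+1}:=0$.
\item In type M it is $0$, with $F_0=a_{00}+a_{10}x_1+a_{01}x_m+a_{11}x_1x_m$. Here $x_{m+1}:=\lambda x_0$ for a nonzero scalar $\lambda$.
\end{itemize}
The coefficients of $F_0$ or $F_*$ remain algebraically independent of all the others. We put $d_j=\deg x_j$ for $j=0,m+1$ as well, and $D=d_0$.

We use induction on the rank, for the three families together. Suppose that $\deg z_j=0$ for a tail vertex $j$. Mutate at $j$ and freeze the new variable $z_j$. By Lemma \ref{lem:freeze}, the resulting system has a barrier. In each neighbor $i$ of $j$, this operation substitutes $F_j|_{x_i=0}/z_j$ for $x_j$. It therefore produces a seed of the same type with a shorter tail, whose coefficients are again algebraically independent. There are two exceptions. A triangle of type M becomes the generic seed of type C and rank two. A seed of rank two becomes a system of rank one with a constant polynomial, for which both the variable and its inverse are regular. Each outcome is a contradiction. So we may assume
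\begin{equation}\label{eq:strict}
\deg z_j>0,\quad\text{that is,}\quad d_j<\max(d_{j-1},d_{j+1})\qquad(1\le j\le m).
\end{equation}

Let $Y_{i,j}$ be the continuant in $z_i,\dots,z_j$, defined by
\[Y_{i,i-2}=0,\qquad Y_{i,i-1}=1,\qquad Y_{i,j}=z_jY_{i,j-1}-Y_{i,j-2}.\]
These are the variables that a graph LP algebra attaches to intervals in a path \cite{LP2,snake}. They are regular, and $Y_{i,j}\sim z_i\cdots z_j$ by \eqref{eq:strict}. For $0\le j\le m$ put
\[y_j=Y_{1,j},\qquad u_j=x_{j+1}+\sum_{l=1}^jA_lY_{l+1,j}.\]
Induction on $j$ gives
\begin{equation}\label{eq:tail}
y_jx_1=u_j+x_0Y_{2,j}.
\end{equation}

\begin{lemma}\label{lem:tail}
Suppose that $d_{l-1}>d_l\geq d_{l+1}$ for $1\le l\le j$. Then
\[y_j\sim x_0/x_j\qquad\text{and}\qquad \deg(u_j-x_{j+1})<\deg y_j .\]
\end{lemma}

\begin{proof}
We have $z_l\sim x_{l-1}/x_l$ for $l\leq j$, so the product $z_1\cdots z_j$ telescopes. Each $Y_{l+1,j}$ with $l\geq1$ omits the factor $z_1$, which has positive degree.
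\end{proof}

Suppose that the $d_j$ decrease strictly from $D>0$ until they fall below $D/2$. The \emph{crossing index} is the index $b\ge0$ with $d_b>D/2\geq d_{b+1}$. We call the tail \emph{balanced} if $d_{b+1}=D/2$. Lemma \ref{lem:tail} yields:
\begin{enumerate}[(T1)]
\item $\deg y_b<D/2$ and $\deg u_b\le D/2$. The second inequality is strict unless the tail is balanced.
\item If the tail is balanced, then $u_b\sim x_{b+1}$ and $y_{b+1}\sim x_0/x_{b+1}$ have degree $D/2$, while $\deg u_{b+1}<D/2$.
\end{enumerate}

\subsection{Types B and C}

Here $x_{m+1}=0$. Applying \eqref{eq:strict} for $j=m,m-1,\dots,1$ gives $d_0>d_1>\dots>d_m$, so (T1) and (T2) are available.

In type C, define
\[L(i,j)=\frac{q_0\,y_iy_j+q_1\,y_iu_j+q_2\,u_iu_j}{x_0}.\]
By \eqref{eq:tail}, the numerator is congruent to $y_iy_jF_0$ modulo $x_0\,\cU$. So $L(i,j)$ is regular by \eqref{eq:division}. It is nonzero because it depends on $q_0$. If the tail is not balanced, then $L(b,b)$ has negative degree. If it is balanced, then $L(b,b+1)$ has negative degree.

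In type B, we have $\deg x_*=D/2$ and $x_0\in x_*\cU$. The function
\[G_j=\frac{u_j+Ay_j}{x_*}\]
is regular, since its numerator is congruent to $y_jF_*$ modulo $x_*\cU$. If the tail is not balanced, then $G_b$ is nonzero of negative degree. If it is balanced, then
\[G_b\sim\frac{x_{b+1}}{x_*},\qquad G_{b+1}\sim\frac{Aa_2\,x_*}{x_{b+1}}.\]
Thus $G_bG_{b+1}-Aa_2$ has negative degree. It is nonzero because it is quadratic in $A$.

\subsection{Type M}

By \eqref{eq:strict}, an inequality $d_{j-1}\le d_j$ forces $d_j<d_{j+1}$. Since $d_{m+1}=d_0$, there is an index $k\in[m]$ with
\[D=d_0>d_1>\dots>d_k\le d_{k+1}<\dots<d_{m+1}=D.\]
Put $v=d_k$, $v'=\min(d_{k-1},d_{k+1})$ and $Y=Y_{1,m}$. Summing the degrees of the $z_j$ gives
\[\deg Y=2D-v-v'.\]
Since $v\le v'$, one of the following three cases occurs.

\medskip
\textbf{Case 1:} $v+v'>D$. Put $B=\sum_lA_lY_{l+1,m}$ and $B'=\sum_lA_lY_{1,l-1}$. Then $\deg B$ and $\deg B'$ are smaller than $\deg Y$, which is smaller than $D$. Equation \eqref{eq:tail} and its mirror image read
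\begin{equation}\label{eq:two}
Yx_1-x_0Y_{2,m}=\lambda x_0+B,\qquad Yx_m-\lambda x_0Y_{1,m-1}=x_0+B'.
\end{equation}
Consider the regular function
\[W=Yx_1x_m-\lambda x_0x_1Y_{1,m-1}-x_0x_mY_{2,m}+\lambda x_0^2Y_{2,m-1}.\]
Multiply the two equations in \eqref{eq:two} and use the continuant identity $Y_{2,m}Y_{1,m-1}=1+YY_{2,m-1}$. The result is
\[YW=BB'+x_0(B+\lambda B'),\]
so $\deg W<D$. Therefore
\[H=\frac{a_{00}Y+a_{10}B+a_{01}B'+a_{11}W}{x_0}\]
has negative degree. Its numerator is congruent to $YF_0$ modulo $x_0\,\cU$, so $H$ is regular. It is nonzero because it depends on $a_{00}$.

\medskip
For the other two cases we also read the tail backwards. Put $x'_j=x_{m+1-j}$, so that $x_0'=\lambda x_0$, and let $y'_j$ and $u'_j$ be the corresponding functions. Define
\[G(i,j)=\frac{a_{00}\,y_iy'_j+a_{10}\,u_iy'_j+a_{01}\,y_iu'_j+a_{11}\,u_iu'_j}{x_0}.\]
The numerator is congruent to $y_iy_j'F_0$ modulo $x_0\,\cU$, so $G(i,j)$ is regular, and it is nonzero as before.

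\medskip
\textbf{Case 2:} $v<D/2$. Let $b$ and $b'$ be the crossing indices in the two directions. Statements (T1) and (T2) hold in both. Unless both directions are balanced, $G(b,b')$ has negative degree. If both are balanced, then
\[G(b,b')\sim\frac{a_{11}\,x_{b+1}x'_{b'+1}}{x_0},\qquad G(b+1,b'+1)\sim\frac{\lambda a_{00}\,x_0}{x_{b+1}x'_{b'+1}}.\]
So $G(b,b')\,G(b+1,b'+1)-\lambda a_{00}a_{11}$ has negative degree. It is nonzero because it is quadratic in $a_{00}$.

\medskip
\textbf{Case 3:} $v=v'=D/2$. Then $k<m$ and $d_k=d_{k+1}=D/2$. Put $b=k-1$ and $b'=m-k-1$. Lemma \ref{lem:tail} shows that $y_b$ and $y'_{b'}$ have degree less than $D/2$, and that
\[u_b\sim u'_{b'+1}\sim x_k,\qquad u_{b+1}\sim u'_{b'}\sim x_{k+1},\qquad y_{b+1}\sim\frac{x_0}{x_k},\qquad y'_{b'+1}\sim\frac{\lambda x_0}{x_{k+1}}.\]
Let $\gamma=a_{11}x_kx_{k+1}/x_0$, which has degree zero. Then $G(b,b')\sim\gamma$, and
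\[G(b+1,b')\sim\frac{x_{k+1}}{x_k}(\gamma+a_{01}),\qquad G(b,b'+1)\sim\frac{x_k}{x_{k+1}}(\gamma+\lambda a_{10}).\]
Hence the regular function
\[G(b+1,b')\,G(b,b'+1)-\bigl(G(b,b')+a_{01}\bigr)\bigl(G(b,b')+\lambda a_{10}\bigr)\]
has negative degree. Its coefficient of $a_{00}^2$ is $y_by'_{b'}(y_{b+1}y'_{b'+1}-y_by'_{b'})/x_0^2$. This is nonzero, because the two terms in parentheses have different degrees.

\medskip
None of the four types has a barrier. By Theorem \ref{thm:criterion}, (c) implies (a) in Theorem \ref{thm:main}.

\section{Proof of Infinite Type}\label{sec:infinite}

We say that $\cS$ \emph{contains} a seed $E$ if the variables of $E$ can be matched with distinct vertices of $\Gamma$ so that each polynomial of $E$ has its monomials in the corresponding $S_i$. In that case $E$ is obtained from the generic seed by freezing the other variables, setting them to zero, and specializing the coefficients. By Lemmas \ref{lem:freeze} and \ref{lem:special} and Theorem \ref{thm:criterion},
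\begin{equation}\label{eq:contain}
\text{if $\cS$ contains a seed with a barrier, then $\cA_\cS$ has infinite type.}
\end{equation}
We first produce a supply of such seeds, and then show that every support outside our list contains one.

\subsection{Obstructions}

Let $E$ be a seed, and let $i\neq j$. Suppose that $E_i$ involves $x_j$ only through $x_j^p$, and that $E_j$ involves $x_i$ only through $x_i^r$. To \emph{subdivide} the edge $ij$, introduce a new variable $x_k$ and a new indeterminate coefficient $\tau$. Put $E_k=x_i^r+\tau x_j^p$, replace $x_j^p$ by $x_k$ in $E_i$, and replace $x_i^r$ by $x_k$ in $E_j$. The result is again a seed. Unless we say otherwise, $p=r=1$.

\begin{lemma}\label{lem:subdivide}
If a seed has a barrier, then so does each of its subdivisions.
\end{lemma}

\begin{proof}
In the subdivided seed $\hat E_k=E_k$. Mutate at $k$ and freeze the new variable $g$. We obtain $E$, with $x_j^p$ scaled by $\tau/g$ in $E_i$ and $x_i^r$ scaled by $1/g$ in $E_j$. This specializes to $E$ at $\tau=g=1$. Now apply Lemmas \ref{lem:special} and \ref{lem:freeze}.
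\end{proof}

\begin{prop}\label{prop:list}
Each of the seeds \textup{O1--O16} below has a barrier.
\end{prop}

The seeds are defined over $\QQ$, in variables $a,b,c,\dots$, and are written $(F_a,F_b,F_c,\dots)$. We prove the proposition along with the list. For each seed we name a pair of variables and give a sequence of mutations, with these conventions:
\begin{itemize}
\item A mutated variable keeps its letter.
\item A variable outside the named pair is frozen right after its last mutation. Scalar factors are discarded.
\item After each mutation we record the polynomials that were recomputed.
\end{itemize}
At every step $\hat F_k=F_k$, as one sees from the test in Section \ref{sec:background}. At the end only the named pair remains. We record the degree of each of its two polynomials in the other variable. The product of these degrees is at least four, so Lemmas \ref{lem:rank2} and \ref{lem:freeze} give a barrier.

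\medskip
\noindent\emph{Seeds with one square.}

\begin{enumerate}[label=\textbf{O\arabic*.},leftmargin=3em,itemsep=6pt,series=obs]
\item $(1+b,\ 1+a+c^2,\ b+d,\ 1+c)$. Pair $(a,c)$, degrees $(2,2)$.\\
$\mu_a$: $F_b=1+a+ac^2$.\\
$\mu_b$: $F_a=1+b$, $F_c=1+a+bd$.\\
$\mu_c$: $F_b=a+a^2+c^2$, $F_d=1+a+c$.\\
$\mu_d$: $F_c=b+d$.\\
$\mu_b$: $F_a=b+c^2$, $F_c=a+a^2+bd$.

\item $(1+b,\ a^2+c+d,\ 2+b,\ 3+b)$. Pair $(c,d)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=b+c+d$, $F_c=a^2+2b+d$, $F_d=a^2+3b+c$.\\
$\mu_a$: $F_c=a^2(2b+d)+(b+d)^2$, $F_d=a^2(3b+c)+(b+c)^2$.

\item $(1+b^2,\ a+c+d,\ 2+b,\ 3+b)$. Pair $(c,d)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=b^2+(c+d)^2$, $F_c=a+2b+d$, $F_d=a+3b+c$.\\
$\mu_a$: $F_c=a(2b+d)+b^2+d^2$, $F_d=a(3b+c)+b^2+c^2$.

\item $(2+b^2+c,\ 1+a+c,\ 1+a+d,\ 1+c)$. Pair $(b,c)$, degrees $(3,2)$.\\
$\mu_b$: $F_a=b^2(2+c)+(1+c)^2$.\\
$\mu_c$: $F_a=b^2c(1+2c+d)+(1+c+d)^2$, $F_b=(1+a)(1+c)+d$, $F_d=1+a+c$.\\
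$\mu_a$: $F_b=a+(1+c)(1+c+d)$, $F_c=1+a+d$, $F_d=(1+c)(1+a+c)+b^2c(1+2c)$.\\
$\mu_c$: $F_b=a+(1+c)(1+c+d)$, $F_d=(1+c)(1+a+c)+b^2(2+2a+c)$.\\
$\mu_d$: $F_b=d\bigl(a+(1+c)^2\bigr)+(1+c)^2(1+a+c)$, $F_c=1+2b^2+d$.
\end{enumerate}

\medskip
\noindent\emph{Seeds with one product.}

\begin{enumerate}[resume*=obs]
\item $(1+c,\ 2+c,\ ab+d+e,\ 3+c,\ 4+c)$. Pair $(d,e)$, degrees $(2,2)$.\\
$\mu_c$: $F_a=c+d+e$, $F_b=2c+d+e$, $F_d=ab+3c+e$, $F_e=ab+4c+d$.\\
$\mu_a$: $F_d=a(3c+e)+b(c+e)$, $F_e=a(4c+d)+b(c+d)$.\\
$\mu_b$: $F_d=ab(3c+e)+(c+e)(2c+e)$, $F_e=ab(4c+d)+(c+d)(2c+d)$.

\item $(1+c,\ 2+c,\ a+b+ab+d,\ c+e,\ 1+d)$. Pair $(d,e)$, degrees $(1,4)$.\\
$\mu_c$: $F_a=b+c+d$, $F_b=a+2c+d$, $F_d=a+b+ab+ce$.\\
$\mu_d$: $F_a=b+ce+d(b+c)$, $F_b=a+ce+d(a+2c)$, $F_e=a+b+ab+d$.\\
$\mu_a$: $F_b=a(2d+e)+(1+d)(d+e)$, $F_d=1+a+b$, $F_e=a(b+d)+(1+b)(b+bd+cd)$.\\
$\mu_b$: $F_d=b+e$, $F_e=ab(b+h)+(b+dh)\bigl(bc+(1+d)h\bigr)$, where $h=1+2a+d$.

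\item $(1+b,\ 1+c+e+ac,\ 1+b+d,\ 1+c,\ 2+b)$. Pair $(b,e)$, degrees $(1,4)$.\\
$\mu_b$: $F_a=1+b+c+e$, $F_c=1+b+e+bd$, $F_e=1+2b+c+ac$.\\
$\mu_c$: $F_a=(1+c)(1+b+e)+bd$, $F_b=1+a+c$, $F_d=1+b+c+e$, $F_e=c(1+2b)+(1+a)(1+b+bd)$.\\
$\mu_d$: $F_a=d(1+c)(1+b+e)+b(1+b+c+e)$, $F_e=cd(1+2b)+(1+a)h$, where $h=d(1+b)+b(1+b+c)$.\\
$\mu_a$: $F_b=a+d(1+e)$, $F_e=acd(1+2b)+h\bigl(a+h+cd(1+b)\bigr)$.

\item $(1+b,\ 1+c+ac,\ b+d+e,\ 1+c,\ 2+c)$. Pair $(a,d)$, degrees $(2,2)$.\\
$\mu_c$: $F_b=c+(1+a)(d+e)$, $F_d=b+c+e$, $F_e=b+2c+d$.\\
$\mu_b$: $F_a=b+c+d+e$, $F_d=c(1+b)+e(1+a+b)$, $F_e=c(1+2b)+d(1+a+b)$.\\
$\mu_d$: $F_a=d(b+c+e)+(1+b)(c+e)$, $F_e=d(1+2b)+(1+b)(1+a+b)$.\\
$\mu_e$: $F_a=e(c+bc+bd+cd)+(1+b+d)\bigl(d(1+2b)+(1+b)^2\bigr)$, $F_d=ce+(1+a+b)^2$.

\item $(1+b+c,\ 2+a+c+ac,\ a+b+d,\ 1+c)$. Pair $(a,d)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=2+c+b(1+c)$, $F_c=2+a+b(a+d)$.\\
$\mu_a$: $F_b=1+a+c$, $F_c=a(2+bd)+(1+b)(2+b)$.\\
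$\mu_c$: $F_a=c+(1+b)^2$, $F_b=2+c$, $F_d=2a+c+(1+b)(2+b)$.\\
$\mu_d$: $F_c=ab+d$.\\
$\mu_b$: $F_a=b^2c+(2+b+c)^2$, $F_c=2a+bd$, $F_d=b^2(2a+c)+(2+b+c)(2+2b+c)$.\\
$\mu_c$: $F_a=b^3cd+(2c+bc+bd)^2$, $F_d=ab^2c(1+c)+(2a+2c+bc)(a+c+bc)$.
\end{enumerate}

\medskip
\noindent\emph{Paths with further nonlinear terms.}

\begin{enumerate}[resume*=obs]
\item $(1+b,\ 1+a+c+2ac,\ 1+b+d+2bd,\ 1+c)$. Pair $(a,b)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=1+b+c$, $F_c=b(1+d)+(1+a)(1+2d)$.\\
$\mu_c$: $F_a=(1+b)(1+c)+d(2+b)$, $F_b=c+(1+2a)(1+2d)$, $F_d=1+a+b+c$.\\
$\mu_d$: $F_a=d(1+b)(1+c)+(2+b)(1+b+c)$, $F_b=d(1+2a+c)+2(1+2a)(1+a+c)$.

\item $(1+b^2,\ 1+c+ac,\ 1+b+d,\ 1+c)$. Pair $(a,b)$, degrees $(4,1)$.\\
$\mu_b$: $F_a=b^2+(1+c)^2$, $F_c=1+b+bd$.\\
$\mu_c$: $F_a=b^2c^2+(1+b+c+bd)^2$, $F_b=1+a+c$, $F_d=1+b+c$.\\
$\mu_d$: $F_a=b^2c^2d^2+(1+b+c)^2(b+d)^2$.

\item $(1+b,\ 1+a^2+c+ac,\ 1+b+d,\ c+e,\ 1+d)$. Pair $(d,e)$, degrees $(1,4)$.\\
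$\mu_b$: $F_a=1+b+c$, $F_c=1+a^2+b+bd$.\\
$\mu_c$: $F_a=(1+b)(1+c)+bd$, $F_b=1+a+c$, $F_d=1+a^2+b+ce$.\\
$\mu_d$: $F_a=d(1+b)(1+c)+b(1+b+ce)$, $F_e=1+a^2+b+d$.\\
$\mu_a$: $F_b=a+d$, $F_d=a^2+b^2(1+b+ce)$, $F_e=a^2(1+b+d)+(1+b)^2(b+d+cd)^2$.\\
$\mu_b$: $F_d=a+b+b^3+bce$, $F_e=a^2b^3(a+b+d+bd)+(a+b+d)^2(a+d+bd+bcd)^2$.

\item $(1+b,\ 1+c+ac,\ 1+b+d,\ 1+c^2)$. Pair $(a,c)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=1+b+c$, $F_c=1+b+bd$.\\
$\mu_c$: $F_a=(1+b)(1+c)+bd$, $F_b=1+a+c$, $F_d=c^2+(1+b)^2$.\\
$\mu_d$: $F_a=d(1+b)(1+c)+b\bigl(c^2+(1+b)^2\bigr)$, $F_c=b+b^2+d$.\\
$\mu_b$: $F_a=b^2d(1+b+c)+b^2c^2+(1+b+c)^2$, $F_c=b^2d+(1+a)(1+a+b)$.

\item $(1+b,\ 1+a+c^2+2ac^2,\ 2+b)$. Pair $(a,b)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=1+b+c^2$, $F_c=1+a+2b$.\\
$\mu_c$: $F_a=c^2(1+b)+(1+2b)^2$, $F_b=c^2+(1+a)(1+2a)$.

\item $(2+b^3,\ a+c,\ 1+b)$. Pair $(b,c)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=2b^3+c^3$, $F_c=a+b$.\\
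$\mu_a$: $F_b=a+c^2$, $F_c=a+2b^2$.

\item $(1+b,\ a^3+c,\ 2+b)$. Pair $(b,c)$, degrees $(2,2)$.\\
$\mu_b$: $F_a=b+c$, $F_c=a^3+2b$.\\
$\mu_a$: $F_b=a^3+c^2$, $F_c=2a^3+b^2$.
\end{enumerate}

\subsection{General Proof}

For the rest of the paper, assume that $n\ge5$ and that $\cA_\cS$ has finite type. By \eqref{eq:contain} and Lemma \ref{lem:subdivide}, the support $\cS$ contains no iterated subdivision of a seed from Proposition \ref{prop:list} or Lemma \ref{lem:rank2}.

\begin{lemma}\label{lem:square}
If $x_j^2\in S_i$, then $\Gamma$ is a path and $ij$ is one of its end edges.
\end{lemma}

\begin{proof}
If $i$ and $j$ have distinct neighbors $i'$ and $j'$ outside $\{i,j\}$, then the path $i',i,j,j'$ gives O1. Suppose next that both $i$ and $j$ have a neighbor outside $\{i,j\}$. Then they have exactly one such neighbor $r$, common to both. Since $\Gamma$ is connected, $r$ has a further neighbor, which gives O4. So one of $i,j$ is a leaf.

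If $\Gamma$ is not a path, walk from this leaf to the first vertex of degree at least three. When the leaf is $i$, we find O3 with the edge $ab$ subdivided zero or more times. When the leaf is $j$, we find O2 in the same way, except that each subdivision next to $a$ replaces $a^2$ by the new variable.
\end{proof}

\begin{lemma}\label{lem:product}
If $x_jx_l\in S_i$ with $j\neq l$, then $\Gamma$ is a path or a cycle.
\end{lemma}

\begin{proof}
If $i$ has degree at least four, we find O5. Suppose that $i$ has degree three, with third neighbor $r$. Since $n\geq5$, some vertex outside $\{i,j,l,r\}$ is adjacent to $r$, $j$ or $l$. The first possibility gives O6, and the other two give O7.

Now let $i$ have degree two, and suppose that $\Gamma$ has a vertex of degree at least three. Let $s$ be such a vertex nearest to $i$. We may assume that a shortest path from $i$ to $s$ begins with the edge $il$. Its other vertices all have degree two, so only one neighbor of $s$ lies on it. If $s$ has two neighbors that are off this path and different from $j$, we find O8 with the edge $bc$ subdivided zero or more times. Otherwise $s$ is adjacent to $j$ and to one more vertex off the path, and we find O9 with $bc$ subdivided in the same way.
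\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one pair $(i,u)$ with $u\in S_i$ and $u$ of degree two.
\end{lemma}

\begin{proof}
Suppose there are two. By Lemmas \ref{lem:square} and \ref{lem:product}, $\Gamma$ is a path or a cycle.

\emph{Two products.} They occur at distinct vertices. Join these by a shortest path. Its two outer neighbors are distinct, because $n\geq5$. We find O10 with $bc$ subdivided zero or more times.

\emph{Two squares.} Now $\Gamma$ is a path. If the squares lie on the same edge, then $\cS$ contains the seed $(2+b^2,\ 2+a^2)$. If they lie at opposite ends, there are three possibilities.
\begin{itemize}
\item For $x_2^2\in S_1$ and $x_{n-1}^2\in S_n$, subdivide $(2+b^2,\ 2+a^2)$ repeatedly.
\item For $x_1^2\in S_2$ and $x_n^2\in S_{n-1}$, subdivide the same seed once with $p=r=2$, to get a middle polynomial $a^2+\tau b^2$. Then subdivide repeatedly next to each end, each time replacing $a^2$ or $b^2$ by the new variable.
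\item For $x_2^2\in S_1$ and $x_n^2\in S_{n-1}$, subdivide $(2+b^4,\ 2+a)$ once by replacing $b^2$ with the new variable. Then subdivide the first edge repeatedly. The remaining combination is the mirror image of this one.
\end{itemize}
Each starting seed has a barrier by Lemma \ref{lem:rank2}.

\emph{A square and a product.} Again $\Gamma$ is a path. Number it so that the square lies on the edge $\{1,2\}$, and let the product occur at the vertex $i$. If $i=2$, we find O11 when $x_2^2\in S_1$, and O12 when $x_1^2\in S_2$. Let $i\geq3$. When $x_2^2\in S_1$, we find O13 with $bc$ subdivided zero or more times. When $x_1^2\in S_2$, we find O14 with $bc$ subdivided at least once, the first subdivision replacing $c^2$ by the new variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that (a) implies (c). If $\cS$ has no monomial of degree two, then it has type L, since each $S_i$ is closed under division. Otherwise it has exactly one, by Lemma \ref{lem:unique}.

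A monomial of degree three other than a cube has at least two divisors of degree two, so it cannot occur. If $x_j^3\in S_i$, then $ij$ is an end edge of a path by Lemma \ref{lem:square}. We then find O15 if $i$ is the leaf, and O16 if $j$ is the leaf. Hence $\cS$ has no monomial of degree three, and therefore none of higher degree.

So $\cS$ has exactly one nonlinear monomial. If it is a product, then $\cS$ has type M by Lemma \ref{lem:product}. If it is a square, then $\cS$ has type B or C by Lemma \ref{lem:square}.
\end{proof}

\end{document}
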